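\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tlt}{\tilde{t}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Does a topological flow know about volume?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the volume of a geodesible vector field is not invariant under
topological conjugacy. On every closed, oriented manifold of odd dimension at
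least five, any finite list of real numbers is the list of volumes of smooth
geodesible vector fields whose flows are conjugate by time-preserving
homeomorphisms. These vector fields even agree to infinite order along their
common nonwandering set. In dimension five, the volume can be changed by a
conjugacy that is smooth away from a single periodic orbit. The construction
uses two commuting symmetries of a Cappell--Shaneson knot.
\end{abstract}

\maketitle

\section{Introduction}
A vector field $X$ is \emph{geodesible} if its flow lines are unit speed
geodesics of some Riemannian metric. By a theorem of Wadsley~\cite{wads75},
see \cite[Proposition~3.3]{geig20}, this amounts to the existence of a
\emph{characteristic $1$-form}, that is, a $1$-form $\alpha$ with
\[ \alpha(X)=1\quad\text{and}\quad i_X\rmd\alpha=0.\]
We then call $(X,\alpha)$ a \emph{geodesible pair}. Our starting point is the
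following observation \cite[Lemma~2.1]{crkl94}, \cite[Proposition~1.2]{geig20}.

\begin{prop}[Croke--Kleiner]
\label{prop:ck}
For a geodesible pair $(X,\alpha)$ on a closed, oriented manifold $M$ of
dimension $2n+1$, the number
\[ \vol_X:=\int_M\alpha\wedge(\rmd\alpha)^n\]
depends on $X$ only.
\end{prop}

Geiges~\cite{geig20} calls this number the \emph{volume} of~$X$. Prompted by
Abbondandolo's question how to read off the volume from a Reeb vector field, he
expresses $\vol_X$ in dynamical terms for several classes of geodesible vector
fields. For a Seifert fibration, for instance, it is minus the Euler number, so
it is determined by the flow as an action of $\R$ by homeomorphisms.

Is that true in general? By a \emph{conjugacy} we mean a homeomorphism $h$
that intertwines two flows, $h\circ\phi_t=\phi'_t\circ h$ for all $t\in\R$.
Croke and Kleiner used their observation to show that $C^1$-conjugacies between
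geodesic flows preserve the volume. Passing from $C^1$ to $C^0$ is a familiar
difficulty. Negatively curved manifolds with the same marked length spectrum
come with a conjugacy that is a priori only H\"older continuous;
Hamenst\"adt~\cite{hame99} proved that their volumes agree if one of the
Anosov splittings is of class~$C^1$. In dimension three, $\vol_X$ is a
helicity integral, and Arnold asked whether helicity is invariant under
volume- and orientation-preserving conjugacies. After work of
Gambaudo--Ghys~\cite{gagh97} and M\"uller--Spaeth~\cite{musp13}, this was
confirmed for nonsingular flows by Edtmair and Seyfaddini~\cite{edse25}.

These results all point towards topological invariance. We show that, in the
generality of Proposition~\ref{prop:ck}, it fails on every manifold of
dimension at least five. Vector fields and differential forms are of
class $C^{\infty}$ throughout.

\begin{thm}
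\label{thm:main}
Let $M$ be a closed, oriented manifold of odd dimension $\geq 5$, and let
$v_1,\ldots,v_N$ be real numbers. Then there are geodesible vector fields
$X_1,\ldots,X_N$ on $M$ with the following properties:
\begin{itemize}
\item[(i)] $\vol_{X_i}=v_i$ for $i=1,\ldots,N$;
\item[(ii)] any two of their flows are conjugate by a homeomorphism isotopic
to the identity;
\item[(iii)] the $X_i$ have the same nonwandering set, and they agree to
infinite order at each of its points.
\end{itemize}
\end{thm}

So the topological flow knows neither the sign of the volume nor whether it
vanishes. By (iii), it does not help to know, in addition, the Taylor series of
the return maps of all periodic orbits, or the derivative cocycle over all
invariant measures. No formula built from such data can answer Abbondandolo's
question for geodesible vector fields in these dimensions.

Recall from \cite{geig20} that the \emph{Euler class} $e_X$ is the class of
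$-\rmd\alpha$ in the basic cohomology of the flow. The smallest of our
examples is the following.

\begin{thm}
\label{thm:five}
On $S^1\times S^4$ there are geodesible vector fields $X_0,X_1$ with
\[ e_{X_0}^2=0,\;\;\vol_{X_0}=0\qquad\text{and}\qquad
e_{X_1}^2\neq 0,\;\;\vol_{X_1}=1,\]
and a conjugacy between their flows that restricts to a
$C^{\infty}$-diffeomorphism on the complement of one periodic orbit.
\end{thm}

Our flows have wandering points, so they are not Reeb flows. This paper does
not decide the question of topological invariance for Reeb flows, nor does it
treat dimension three.

Here is the idea. A tube of flow lines with cross-section a $4$-ball runs from
one periodic orbit to another. Along the tube, the characteristic form is
$\rmd t+\mu$, with $\mu$ a $1$-form on the ball. For this form to be smooth on
the limiting orbit, the flow has to stir the ball in such a way that $\mu$
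dies out. Different forms $\mu$ call for different ways of stirring. A
conjugacy cannot detect the difference, because the tube shrinks to the orbit.
Half-way along the tube we exchange one such form for another, and this
changes the volume.

In Section~\ref{section:holder} we note that a conjugacy has to be rather
irregular if it is to change the volume. The two $1$-forms are constructed in
Section~\ref{section:forms}. Sections \ref{section:factor}
and~\ref{section:sink} show that the stirring can be done by a smooth vector
field. Theorem~\ref{thm:five} is proved in Section~\ref{section:five}, and
Theorem~\ref{thm:main} in Section~\ref{section:higher}.

\section{H\"older conjugacies}
\label{section:holder}
Abbondandolo's identity \cite[Lemma~1.1]{geig20} gives
\begin{equation}
\label{eqn:identity}
\int_M\alpha\wedge(\rmd\alpha)^n-\int_M\beta\wedge(\rmd\beta)^n=
\int_M(\alpha-\beta)\wedge\sum_{j=0}^n(\rmd\alpha)^j\wedge(\rmd\beta)^{n-j}
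\end{equation}
for any two $1$-forms. A standard mollification argument then
carries Proposition~\ref{prop:ck} a little below~$C^1$.

\begin{prop}
Let $X,X'$ be geodesible vector fields on closed, oriented manifolds $M,M'$ of
dimension $2n+1$. If there is an orientation-preserving conjugacy $h$ that is
H\"older continuous of exponent $\theta>2n/(2n+1)$, then $\vol_X=\vol_{X'}$.
\end{prop}

\begin{proof}
Embed $M'$ in a Euclidean space. Mollify $h$ at scale $\delta$ in finitely
many flow boxes of~$X$, patch with a partition of unity, and project back
to~$M'$. The derivative of $h$ along $X$ is the H\"older map $X'\circ h$, and
in a flow box this derivative commutes with mollification. So we obtain smooth
maps $h_{\delta}$ of degree one with
\[ |Th_{\delta}|\leq C\delta^{\theta-1}\quad\text{and}\quad
|Th_{\delta}(X)-X'\circ h_{\delta}|\leq C\delta^{\theta}.\]
Let $\alpha,\alpha'$ be characteristic forms, and apply (\ref{eqn:identity})
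with $\beta=h_{\delta}^*\alpha'$. We have
$|(\alpha-\beta)(X)|\leq C\delta^{\theta}$ and
$|i_X\rmd\beta|\leq C\delta^{2\theta-1}$. Inserting $X$ into the integrand on
the right, we see that this integrand is bounded by
$C\delta^{\theta+2n(\theta-1)}$, which tends to zero with~$\delta$.
\end{proof}

\section{Evanescent $1$-forms}
\label{section:forms}
We write $\|\,.\,\|_k$ for the $C^k$-norm.

\begin{defn}
A compactly supported $1$-form $\mu$ on $\R^4$ is called \emph{evanescent} if
there are a number $\theta\in(0,1)$ and a diffeomorphism~$\Phi$, the time-$1$
map of a compactly supported isotopy, such that
\[ \|\Phi^j_*\mu\|_k\leq C_k\theta^j\quad\text{for all $j,k\in\N_0$.}\]
\end{defn}

This property is preserved when $\mu$ is multiplied by a constant or moved by a
compactly supported isotopy.

\begin{prop}
\label{prop:forms}
There are evanescent $1$-forms $\mu_0,\mu_1$ on $\R^4$, a bounded open set $U$
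containing the support of $\beta:=\mu_1-\mu_0$, and a vector field $Y$ on $U$
such that
\begin{itemize}
\item[(a)] $\mu_i(Y)=1$ and $i_Y\rmd\mu_i=0$ on $U$ for $i=0,1$;
\item[(b)] $\rmd\mu_i\wedge\rmd\mu_j=0$ for $i,j\in\{0,1\}$, and
$\beta\wedge\rmd\beta=0$;
\item[(c)] $\int_{\R^4}\mu_0\wedge\beta\wedge\rmd\mu_0$ equals any prescribed
nonzero real number.
\end{itemize}
\end{prop}

We shall find these forms on the exterior of a $2$-knot fibred by punctured
$3$-tori. Consider the matrices
\[ A=\begin{pmatrix}0&1&0\\0&1&1\\1&0&5\end{pmatrix}
\quad\text{and}\quad B=A(A-I)^{-2}.\]
The characteristic polynomial $\lambda(\lambda-1)(\lambda-5)-1$ of $A$ is
irreducible over~$\mathbb{Q}$, and its roots satisfy
\[ 0<\lambda_1<1/3<\lambda_2<1,\qquad \lambda_3>5.\]
Since $\det A=\det(A-I)=1$, both matrices lie in $\mathrm{SL}(3,\Z)$. They
commute, and the eigenvalues $\lambda_i/(\lambda_i-1)^2$ of $B$ are positive.
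The first and the third of these are smaller than~$1$.

Let $\eta_1,\eta_2,\eta_3$ be nonzero constant $1$-forms on $T^3=\R^3/\Z^3$ with
$A^*\eta_i=\lambda_i\eta_i$. Thus
\begin{equation}
\label{eqn:contract}
\text{$A^*$ contracts $\eta_1$ and $\eta_2$,}\qquad
\text{$B^*$ contracts $\eta_1$ and $\eta_3$.}
\end{equation}
By irreducibility, the rational form $\rmd x_3$ lies in no proper
$A^*$-invariant subspace. So we may scale the $\eta_i$ to achieve
\[ \rmd x_3=\eta_1+\eta_2+\eta_3.\]

Compactify $T^3\setminus\{0\}$ to a manifold $F$ with boundary $S^2$, using the
collar coordinates $(u,\omega)\in[0,u_0)\times S^2$ defined by
$x=\rme^{-1/u}\omega$. The natural map $F\rightarrow T^3$ is smooth, and any
$1$-form pulled back by it vanishes to infinite order along $\partial F$. We
use the same letter for a form and its pull-back. A diffeomorphism of $T^3$
that coincides with a linear map $S$ near $0$ induces a diffeomorphism of~$F$,
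for on the collar it reads
\[ (u,\omega)\longmapsto
\Bigl(\frac{u}{1-u\log|S\omega|},\frac{S\omega}{|S\omega|}\Bigr).\]
Let
\[ V=F\times\R\,/\,(x,y+1)\sim(Ax,y)\]
be the mapping torus of $A$ on~$F$. For $S\in\{A,B\}$, the map
$(x,y)\mapsto(Sx,y)$ descends to a diffeomorphism $S_V$ of~$V$.

\begin{lem}
\label{lem:cs}
The manifold $V$ embeds in $\R^4$ in such a way that $A_V$ and $B_V$ are
restrictions of time-$1$ maps of compactly supported isotopies.
\end{lem}

\begin{proof}
Up to a collar, $V$ is the complement of an open tubular neighbourhood of the
zero section in the mapping torus of $A$ on~$T^3$. Surgery along this section
produces a Cappell--Shaneson homotopy sphere~\cite{cash76}. Our matrix is the
matrix $A_4$ of~\cite{gomp10}, for which the result of the surgery is
diffeomorphic to~$S^4$. For one of the two framings, which is all we need, this
is due to Aitchison and Rubinstein~\cite{airu84}; see
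\cite[Examples~3.1(a)]{gomp10} for both. Removing a point outside $V$ we get
$V\subset\R^4$.

Since $S$ is diagonalisable with positive eigenvalues, it has real powers
$S^{\sigma}$, $\sigma\in[0,1]$, and these commute with~$A$. Their action on
$S^2=\partial F$ defines an isotopy from the identity to $S_V|_{\partial V}$.
Hence $S_V$ extends over an exterior collar, and then by the identity, to an
orientation-preserving diffeomorphism of~$\R^4$. By the disc theorem, on a ball
containing $V$ this diffeomorphism agrees with the time-$1$ map of a compactly
supported isotopy.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
Let $\Gamma\subset\R^2$ be the circle of radius $2$ about the point $(0,1)$.
It encloses the origin. Choose a smooth curve $y\mapsto(a(y),b(y))$,
$y\in[0,1]$, that runs along the first coordinate axis from the origin to
$(\sqrt{3},0)\in\Gamma$, then once around $\Gamma$ counterclockwise, and then
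back along the axis. We let the curve rest for a while before and after each of
the three pieces. On $F\times(0,1)\subset V\subset\R^4$ set
\begin{eqnarray*}
\mu_0  & = & a\eta_1+b\eta_2,\\
\mu_1' & = & a\eta_1+b(\eta_2-\rmd x_3)\;=\;(a-b)\eta_1-b\eta_3.
\end{eqnarray*}
Extended by zero, these are smooth forms on~$\R^4$. By (\ref{eqn:contract}) and
Lemma~\ref{lem:cs} they are evanescent: for $\Phi$ take an extension of
$A_V^{-1}$ or $B_V^{-1}$, respectively.

Next we move the difference of the two forms away from $\partial F$. Let
$e_1,e_2,e_3$ be the constant frame on $T^3$ dual to $\eta_1,\eta_2,\rmd x_3$.
Choose a function $f$ on $\R/\Z$ with support in $(1/3,2/3)$ and integral~$1$,
and put $\kappa=f(x_3)\,\rmd x_3$. The diffeomorphisms
\[ \Theta_{\sigma}(x)=x+\sigma\Bigl(\int_0^{x_3}(1-f)\Bigr)e_2,
\quad\sigma\in[0,1],\]
of $T^3$ are linear near~$0$. They induce an isotopy of $F\times I$, where
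$I\subset(0,1)$ is a compact interval containing the support of $(a,b)$, and
this extends to a compactly supported isotopy of~$\R^4$. The map $\Theta_1$
preserves $\eta_1$ and $\rmd x_3$, and
$\Theta_1^*\eta_2=\eta_2+\rmd x_3-\kappa$. Therefore
\[ \mu_1:=\Theta_1^*\mu_1'=\mu_0-b\kappa\]
is evanescent, and $\beta=-b\kappa$. Both $\rmd\mu_0$ and $\rmd\mu_1$ are
divisible by $\rmd y$, and $\rmd\beta$ is divisible by~$\kappa$. This
proves~(b).

Let $J\supset\supp b$ be an open interval on which the curve stays
in~$\Gamma$. For $y\in J$ there is a unique normal vector $(n_1,n_2)$ to
$\Gamma$ at $(a,b)$ with $n_1a+n_2b=1$. It depends smoothly on~$y$, and
$n_1a'+n_2b'=0$. On $U=\{1/3<x_3<2/3\}\times J$, the vector field
$Y=n_1e_1+n_2e_2$ then satisfies~(a).

Finally,
\[ \mu_0\wedge\beta\wedge\rmd\mu_0=
-b(ab'-a'b)\,\eta_1\wedge\eta_2\wedge\kappa\wedge\rmd y.\]
Here $\int_{T^3}\eta_1\wedge\eta_2\wedge\kappa=
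\int_{T^3}\eta_1\wedge\eta_2\wedge\eta_3\neq 0$. With $\Delta$ the disc bounded
by~$\Gamma$, we have
\[ \int_0^1b(ab'-a'b)\,\rmd y=\int_{\Delta}3b\,\rmd a\wedge\rmd b=12\pi.\]
So the integral in (c) is nonzero. Replacing $(\mu_0,\mu_1,Y)$ by
$(c\mu_0,c\mu_1,Y/c)$ multiplies it by~$c^3$.
\end{proof}

\section{Factorising an isotopy}
\label{section:factor}
A tube that spirals towards a periodic orbit becomes very thin in one
direction, which will correspond to the first coordinate of
$x=(s,z)\in\R\times\R^3$. Near the orbit we can only afford motions that are
either independent of $s$ or extremely small. In this section we show that
these suffice for making an evanescent form die out.

The devices used here come from the work of Turaev~\cite{tura15} and
Berger, Gourmelon and Helfter~\cite{bgh22} on renormalisations of maps close to
the identity. In particular, both the Fourier decomposition and the
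amplification of a tiny motion by conjugation appear in~\cite{bgh22}. We need
bounds on the number of steps and on all intermediate maps, so we give a direct
argument.

From now on, for a sequence of maps or tensor fields $T_j$ we write
$T_j=O(c_j)$ if for \emph{every} $k$ there is a constant $C_k$ with
$\|T_j\|_k\leq C_kc_j$. The sequence is \emph{negligible} if $T_j=O(j^{-p})$
for every~$p$. The same terms apply to families depending on a real parameter
$m\rightarrow\pm\infty$; in that case derivatives with respect to $m$ are
included. A \emph{plane wave} is a map $\R^4\rightarrow\R^4$ that factors
through a linear function $\R^4\rightarrow\R$.

\begin{lem}
\label{lem:waves}
Let $g_j$ be diffeomorphisms of $\R^4$, supported in a fixed closed ball~$K$,
with $g_j-\id=O(j^{-1/2})$. For large $j$ one can write
\[ g_j=(\id+r_j)\circ(\id+v_{j,l(j)})\circ\cdots\circ(\id+v_{j,1})
\quad\text{on $K$,}\]
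where $l(j)\leq j^5$, the sequence $r_j$ is negligible, and the $v_{j,l}$ are
plane waves with $\sum_l\|v_{j,l}\|_k\leq C_kj^{-1/2}$ for each~$k$.
\end{lem}

\begin{proof}
We begin with an estimate for long compositions
$G_l=(\id+v_l)\circ\cdots\circ(\id+v_1)$. If
$\delta:=\sum_l\|v_l\|_{k+1}\leq 1$, then
\begin{equation}
\label{eqn:compose}
\|G_l-\id\|_k\leq C_k\delta\quad\text{and}\quad
\|G_l-\id-(v_1+\cdots+v_l)\|_k\leq C_k\delta^2,
\end{equation}
with constants independent of the number of factors. The first inequality
follows from $G_l-G_{l-1}=v_l\circ G_{l-1}$ by the chain rule, the discrete
Gronwall inequality and induction on~$k$. For the second, sum the estimates
$\|v_l\circ G_{l-1}-v_l\|_k\leq C_k\|v_l\|_{k+1}\|G_{l-1}-\id\|_k$.

Extend $g_j-\id$ periodically from a large cube containing~$K$. Suppose, more
generally, that $g=\id+v$ is a sequence with $v$ periodic and $v=O(j^{-c})$,
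$c>0$. Expand $v$ into real Fourier modes~$v_{\xi}$. These are plane waves, and
$\sum_{\xi}\|v_{\xi}\|_k\leq C_k\|v\|_{k+5}$. There are at most $Cj^4$ modes with
$|\xi|\leq j$, and the sum of the others is negligible. Let $G$ be the
composition, in any order, of the maps $\id+v_{\xi}$ with $|\xi|\leq j$. For
large $j$ it is a diffeomorphism, and (\ref{eqn:compose}) gives
\[ g\circ G^{-1}-\id=(g-G)\circ G^{-1}=O(j^{-2c}).\]

Apply this step repeatedly, starting from~$g_j$. For each fixed~$q$, the
remainder after $q$ steps is $\id+r_j^{(q)}$ with
$r_j^{(q)}=O(j^{-2^{q-1}})$, and the norms of the modes used in step $q$ add up
to at most $C_{k,q}\,j^{-2^{q-2}}$. So we can choose $j_2<j_3<\ldots$ such that
for $j\geq j_q$ the first $q$ steps are defined and use at most $j^5$ factors,
$\|r_j^{(q)}\|_q\leq j^{-2^{q-2}}$, and the $C^q$-norms of the modes in step $q$
add up to at most $2^{-q}j^{-1/2}$. For $j_q\leq j<j_{q+1}$ we stop after $q$
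steps.
\end{proof}

For $R>0$ consider the cylinder and the box
\[ P=(\R/3R\Z)\times\R^3,\qquad Q=\{|s|\leq R,\;|z|\leq R\}.\]
We regard $Q$ as a subset of both $\R^4$ and~$P$. A form on $\R^4$ supported
in $Q$ is then also a form on~$P$.

\begin{prop}
\label{prop:stir}
Let $\mu$ be evanescent. For every sufficiently large $R$ there is a smooth
time-dependent vector field $w=w_m$, $m\geq 0$, on~$P$, with flow~$\Psi_m$,
such that
\begin{itemize}
\item[(i)] $w$ vanishes for $m\leq 3$, and also for $|z|\geq R-1$;
\item[(ii)] $w=w'+w''$, where $w'=O(1)$ is independent of~$s$, and $w''$ is
negligible;
\item[(iii)] the family $(\Psi_m)_*\mu$ is negligible.
\end{itemize}
\end{prop}

Notice that $w'$ is allowed to have a $\partial_s$-component.

\begin{proof}
Let $\Phi_{\sigma}$, $\sigma\geq 0$, be the flow of a $1$-periodic
time-dependent vector field with $\Phi_1=\Phi$, supported in a closed ball
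$K\supset\supp\mu$. Then $(\Phi_{\sigma})_*\mu=O(\theta^{\sigma})$, and
Lemma~\ref{lem:waves} applies to
\[ g_j=\Phi_{\sqrt{j+1}}\circ\Phi_{\sqrt{j}}^{-1}.\]
We refine the resulting factorisation into a word whose letters are maps
$\id+v$ of two kinds. For the \emph{first kind}, $v$ is independent of $s$ and
$v=O(1)$ on bounded sets. For the \emph{second kind}, $v$ is negligible on
bounded sets as $j\rightarrow\infty$. These bounds will be uniform over the
letters of the word.

The factor $\id+r_j$ is of the second kind. A factor $\id+v_{j,l}$ is conjugate
by a rotation to a letter of the first kind. Every element of $\mathrm{SO}(4)$
is a product of a bounded number of rotations in coordinate planes through
angles at most $\pi/2$, and each of these is a product of three shears
$x_a\mapsto x_a+cx_b$, $a\neq b$, with $|c|\leq 1$. Such a shear is of the first
kind unless it has the form $S_c\co z_a\mapsto z_a+cs$. In that case we write
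\[ S_c=D^{-\ell}\circ S_{2^{-\ell}c}\circ D^{\ell},\quad\text{where}\quad
D(s,z)=(s,z/2),\quad\ell=\lceil j^{1/4}\rceil.\]
This is a product of $2\ell$ letters $D^{\pm 1}$ of the first kind and one
letter of the second kind. Altogether, for $j\geq j_0$, say, we have written
$g_j|_K$ as a word of length at most~$j^6$.

Each letter $\id+v$ is joined to the identity by the diffeomorphisms
$\id+\sigma v$, $\sigma\in[0,1]$. Performing these isotopies in turn, we obtain
an isotopy from the identity to a map that equals $g_j$ on~$K$. By construction
and (\ref{eqn:compose}), each intermediate map has the form
\begin{equation}
\label{eqn:intermediate}
\Lambda\circ G,\quad G-\id=O(j^{-1/2}),\quad\text{$\Lambda$ linear},\quad
|\Lambda|\leq C,\quad|\Lambda^{-1}|\leq C2^{\ell}.
\end{equation}
In particular, it sends $K$ into a compact set $K'\supset K$ independent
of~$j$. Let $R$ be so large that $K'\subset\{|s|,|z|<R-1\}$. Cut off the vector
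fields generating the letters outside~$K'$. For the first kind use a fixed
function of $z$ supported in $\{|z|<R-1\}$; for the second, a fixed function
supported in $\{|s|,|z|<R-1\}$. This yields vector fields on $P$ and does not
affect the motion of~$K$.

We can now define~$w$. For $m\in[3,4]$ we run through the isotopy
$\Phi_{\sigma}$, $0\leq\sigma\leq\sqrt{j_0}$. After that we run through the
words for $g_{j_0},g_{j_0+1},\ldots$, spending one unit of time on each letter.
Each unit interval is reparametrised by the same function, constant near the
ends. For large $j$ the word for $g_j$ is completed before time $m=j^7$, so a
quantity negligible in $j$ is negligible in~$m$. Let $w'$ consist of the
letters of the first kind, and $w''$ of the rest. This gives (i) and~(ii).

While the word for $g_j$ is being performed, $(\Psi_m)_*\mu$ is the
push-forward of $(\Phi_{\sqrt{j}})_*\mu$, a form supported in~$K$, by a map as
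in~(\ref{eqn:intermediate}). Its $C^k$-norm on $P$ is therefore at most
\[ C_k\,2^{(k+1)\ell}\,\theta^{\sqrt{j}},\]
which decays faster than any power of~$j$. The derivatives with respect to $m$
are controlled by (ii) and the equation
$\partial_m(\Psi_m)_*\mu=-L_{w_m}(\Psi_m)_*\mu$.
\end{proof}

\section{A tube between two periodic orbits}
\label{section:sink}
Apply Proposition~\ref{prop:stir} to the forms $\mu_0,\mu_1$ of
Proposition~\ref{prop:forms}, with a common $R$ so large that
$U\subset Q$. We obtain vector fields $w^0,w^1$. Extend \emph{both} to negative
times by
\[ w^i_m:=-w^0_{-m}\quad\text{for $m<0$,}\]
so that their flows satisfy $\Psi^i_m=\Psi^0_{-m}$ for $m\leq 0$. On
$\R\times P$, let $\tmu_i$ be the pull-back of $\mu_i$ under
$(m,x)\mapsto(\Psi^i_m)^{-1}(x)$. We use $\tmu_0$ for all~$m$, but $\tmu_1$
only for $m\geq 0$. Then
\begin{equation}
\label{eqn:basic}
\tmu_i(\partial_m+w^i)=0,\qquad i_{\partial_m+w^i}\,\rmd\tmu_i=0,\qquad
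(\rmd\tmu_i)^2=0.
\end{equation}
Explicitly, $\tmu_i=\nu-\nu(w^i)\,\rmd m$ with $\nu=(\Psi^i_m)_*\mu_i$. So these
forms are negligible as $|m|\rightarrow\infty$, and they are supported in
$\{|z|\leq R-1\}$.

We now wind the tube around a circle. Write $S^1=\R/\Z$. Given a smooth function
$\varepsilon\co\R\rightarrow(0,1]$, set
$\tau(m)=\int_0^m\varepsilon^{-1}$, and identify $\R\times P$ with
\[ W=S^1\times\R\times\R^3\ni(t,m,z)\quad\text{via}\quad t=\tau(m)+s/3R.\]
Let $\chi(z)\geq 0$ be a cut-off function equal to $1$ for $|z|\leq R$ and to
$0$ for $|z|\geq R+1$. In the coordinates $(t,m,z)$ define
\[ Z_i=\partial_t+\chi(z)\,\varepsilon(m)\,(\partial_m+w^i),\qquad
X_i=Z_i/\rmd t(Z_i),\]
where $w^i$ is tangent to the level sets of~$m$, with
$\partial_s=\partial_t/3R$. For $\varepsilon$ uniformly small we have
$\rmd t(Z_i)\geq 1/2$. In the coordinates $(m,s,z)$, on the other hand,
\begin{equation}
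\label{eqn:Z}
Z_i=\varepsilon(m)\,(\partial_m+w^i)\quad\text{on $\{|z|\leq R\}$.}
\end{equation}
By (\ref{eqn:basic}), $\rmd t+\tmu_0$ is a characteristic form for~$X_0$. For
$X_1$ we have the characteristic forms $\rmd t+\tmu_0$ on $\{m\leq 0\}$ and
$\rmd t+\tmu_1$ on $\{m\geq 0\}$.

Finally, we regard $W$ as an open subset of $S^1\times\R^4$ by means of
\[ \iota(t,m,z)=\Bigl(t,\,\arctan m,\,\frac{z}{\sqrt{1+m^2}}\Bigr).\]
The set $\{|z|\leq R+1\}$ is then relatively compact. Its closure is obtained by
adding the two circles $\gamma_{\pm}=S^1\times\{(\pm\pi/2,0)\}$.

\begin{lem}
\label{lem:smooth}
The function $\varepsilon$ can be chosen such that $X_i-\partial_t$ and
$\tmu_i$, extended by zero, are smooth also along $\gamma_{\pm}$ (for $\tmu_1$:
along~$\gamma_+$), and vanish there to infinite order.
\end{lem}

\begin{proof}
For $l\in\N$ let $\delta_k(l)$ be the largest $C^k$-norm, in the coordinates
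$(m,s,z)$, of $(w^0)''$, $(w^1)''$, $\tmu_0$, $\tmu_1$ on the set
$\{l-1\leq|m|\leq l+1\}$. Choose integers $0<l_1<l_2<\ldots$ with
\[ \delta_q(l)\leq l^{-q^2-2q}\quad\text{for $l\geq l_q$.}\]
Set $\varepsilon_l=l^{-q}$ for $l_q\leq l<l_{q+1}$, and $\varepsilon_l=1$ for
$0\leq l<l_1$. Then $\varepsilon_l$ decays faster than any power of~$l$, and so
does $\delta_k(l)\varepsilon_l^{-k-1}$ for each~$k$. Let
$\psi(\,.\,-l)$, $l\in\Z$, be a partition of unity with
$\supp\psi\subset(-1,1)$, and put
\[ \varepsilon(m)=c\sum_{l\in\Z}\varepsilon_{|l|}\,\psi(m-l)\]
with a small constant $c>0$. This function is negligible. Moreover, for each $m$
we have $\varepsilon(m)\geq c\,\varepsilon_{|l|}$ for some integer $l$ with
$|m-l|<1$.

The $k$th derivative of $\tau$ is bounded by $C_k\varepsilon^{-k}$, $k\geq 1$.
Hence the change to the coordinates $(t,m,z)$ multiplies the pointwise
$C^k$-norm of a vector field or $1$-form by at most $C_k\varepsilon^{-k-1}$. It
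follows that $(w^i)''$ and $\tmu_i$ are still negligible in these coordinates.
The vector field $(w^i)'$ does not depend on~$s$, so it is still $O(1)$. Thus
$Z_i-\partial_t$ is negligible, and so is $X_i-\partial_t$.

On $\{|z|\leq R+1\}$, each derivative of $\iota$ or $\iota^{-1}$ grows at most
polynomially in~$|m|$, and the distance to $\gamma_{\pm}$ is comparable to
$1/|m|$ for $m\rightarrow\pm\infty$. So in the coordinates of $S^1\times\R^4$ all
derivatives of our tensor fields tend to zero faster than any power of that
distance.
\end{proof}

\section{Dimension five}
\label{section:five}
Our examples are assembled from the following building blocks.

\begin{defn}
A \emph{block} of dimension $2n+1$ and \emph{value} $v\in\R$ consists of two
geodesible pairs $(X_0,\alpha_0)$, $(X_1,\alpha_1)$ on $S^1\times\R^{2n}$, both
equal to $(\partial_t,\rmd t)$ outside a compact set, such that
\begin{itemize}
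\item[(B1)] $\int\alpha_0\wedge(\rmd\alpha_0)^n=0$ and
$\int\alpha_1\wedge(\rmd\alpha_1)^n=v$;
\item[(B2)] there is a conjugacy $h$ from the flow of $X_0$ to that of~$X_1$,
joined to the identity by a compactly supported topological isotopy;
\item[(B3)] $X_0$ and $X_1$ have the same nonwandering set and agree to
infinite order along it.
\end{itemize}
\end{defn}

\begin{prop}
\label{prop:block}
There are $5$-dimensional blocks of every value.
\end{prop}

\begin{proof}
The value $0$ is trivial. For $v\neq 0$ we start from the vector fields
$X_0,X_1$ on $S^1\times\R^4$ of the preceding section, and
$\alpha_0:=\rmd t+\tmu_0$.

\emph{Step 1: a plug.} For $|m|\leq 2$ and $x=(s,z)\in Q$, the real-valued
function $\tlt=\tau(m)+s/3R$ is a lift of~$t$. In the coordinates $(\tlt,x)$ we
have $X_0=X_1=\partial_{\tlt}$ and $\tmu_i=\mu_i$. Since $|\tau(\pm2)|\geq 2$,
this chart contains the flow box $[-1,1]\times Q$.

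Choose a function $\rho(\tlt)$ equal to $0$ for $\tlt\leq-1/2$ and to $1$ for
$\tlt\geq 1/2$. Define $\alpha_1$ in the chart by
\[ \alpha_1=\rmd t+\mu_0+\rho\beta,\]
and extend it as $\rmd t+\tmu_0$ for $m\leq-2$, as $\rmd t+\tmu_1$ for
$m\geq 2$, and as $\rmd t$ elsewhere. This is a smooth form on $S^1\times\R^4$
by Lemma~\ref{lem:smooth}.

Next, in the manner of Wilson~\cite{wils66}, we keep the flow from crossing the
region where the interpolation takes place. Let $\varphi$ be a function with
compact support in $(-1,1)\times U$, equal to $1$ on
$[-1/2,1/2]\times\supp\beta$. In the flow box, replace both $X_0$ and $X_1$ by
\[ X=(1-\varphi)\,\partial_{\tlt}+\varphi Y.\]
We keep the names $X_0,X_1$ for the modified vector fields. By
Proposition~\ref{prop:forms}(a) we have $\alpha_i(X)=1$ and
$i_X\rmd\alpha_0=0$, as well as
\[ i_X\rmd\alpha_1=i_X(\rmd\rho\wedge\beta)=(1-\varphi)\rho'\beta=0.\]
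So $(X_0,\alpha_0)$ and $(X_1,\alpha_1)$ are geodesible pairs.

\emph{Step 2: the volume.} By (\ref{eqn:basic}), $(\rmd\alpha_0)^2$ vanishes
identically, and $(\rmd\alpha_1)^2$ vanishes outside the flow box. Inside the
box, Proposition~\ref{prop:forms}(b) gives
$(\rmd\alpha_1)^2=2\,\rmd\rho\wedge\beta\wedge\rmd\mu_0$. Hence
\[ \int\alpha_1\wedge(\rmd\alpha_1)^2=
\pm2\int_{\R^4}\mu_0\wedge\beta\wedge\rmd\mu_0,\]
where the sign is fixed by the choice of orientations. By
Proposition~\ref{prop:forms}(c) we may assume that this equals~$v$.

\emph{Step 3: the conjugacy.} Let $\phi^i$ be the flow of~$X_i$, and set
\[ E=\{m\geq 2,\;|z|\leq R\},\qquad\Sigma=E\cap\{m=2\}.\]
By (\ref{eqn:Z}) and Proposition~\ref{prop:stir}(i), the set $E$ is forward
invariant under both flows, and on it the derivative of $m$ along $X_i$ is
positive and bounded. As the level sets of $m$ in $E$ are compact,
\[ H_i\co[0,\infty)\times\Sigma\longrightarrow E,\qquad
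(\sigma,p)\longmapsto\phi^i_{\sigma}(p),\]
is a diffeomorphism. The diffeomorphism $h=H_1\circ H_0^{-1}$ of $E$ sends
$X_0$ to~$X_1$, and it is the identity for $m\leq 3$ and for $|z|\geq R-1$.
Outside $E$ the two vector fields coincide. So $h$ extends by the identity to a
bijection of $S^1\times\R^4$ that intertwines the flows and restricts to a
diffeomorphism of the complement of the periodic orbit~$\gamma_+$.

Since $\rmd t(X_i)=1$ on~$E$, the map $h$ preserves~$t$. A sequence in $E$
converges to the point of $\gamma_+$ with coordinate $t_0$ precisely if it leaves
every compact subset of $E$ and $t\rightarrow t_0$. Both $h$ and $h^{-1}$
preserve these conditions, so they are continuous along~$\gamma_+$. Writing
$h(t,y)=(t,h_t(y))$, we get an isotopy to the identity from the Alexander trick
$(t,y)\mapsto(t,\sigma h_t(y/\sigma))$. This proves~(B2).

The points of $\Int(E)$ are wandering for both flows. Every other point is fixed
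by~$h$, and there $X_0$ and $X_1$ agree to infinite order; along $\gamma_+$ this
is Lemma~\ref{lem:smooth}. This proves~(B3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Extend the block of value $1$ just constructed by $(\partial_t,\rmd t)$ to
$S^1\times S^4$. We have seen that $(\rmd\alpha_0)^2=0$, so $e_{X_0}^2=0$. On the
other hand, $\vol_{X_1}=1$ forces $e_{X_1}^2\neq 0$ by
\cite[Proposition~5.6]{geig20}.
\end{proof}

\begin{rem}
One can see directly where Proposition~\ref{prop:ck} breaks down. On the
complement of $\gamma_+$, both $\alpha_0$ and $h^*\alpha_1$ are characteristic
forms for~$X_0$. If one removes a small neighbourhood of~$\gamma_+$, then
(\ref{eqn:identity}) acquires the boundary term
\[ \pm\int_{\R^4}\mu_0\wedge\mu_1\wedge(\rmd\mu_0+\rmd\mu_1)=
\pm2\int_{\R^4}\mu_0\wedge\beta\wedge\rmd\mu_0,\]
however small that neighbourhood may be. This integral is invariant under
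orientation-preserving diffeomorphisms. So no single diffeomorphism makes both
$\mu_0$ and $\mu_1$ die out, which is why we needed the two matrices $A$
and~$B$.
\end{rem}

\section{Higher dimensions}
\label{section:higher}
We pass to higher dimensions by interpolating between two geodesible pairs, as
is done near the binding of an open book in~\cite{hawa11}.

\begin{lem}
\label{lem:join}
Let $(X',\alpha')$ and $(X'',\alpha'')$ be geodesible pairs on manifolds $M'$
and $M''$ of dimension $5$ and $2k+1$, respectively. Let $c>0$, and let
$\vartheta$ be a smooth function on an interval~$I$. Then
\[ X=\cos\vartheta\,X'+c^{-1}\sin\vartheta\,X'',\qquad
\alpha=\cos\vartheta\,\alpha'+c\sin\vartheta\,\alpha''\]
is a geodesible pair on $M'\times M''\times I$, and
\[ \alpha\wedge(\rmd\alpha)^{k+3}=
C\,c^{k+1}\cos^2\vartheta\,\sin^k\vartheta\;\rmd\vartheta\wedge
\alpha'\wedge(\rmd\alpha')^2\wedge\alpha''\wedge(\rmd\alpha'')^k\]
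with a constant $C\neq 0$ depending only on~$k$.
\end{lem}

\begin{proof}
Clearly $\alpha(X)=1$. We have
\[ \rmd\alpha=\rmd\vartheta\wedge(-\sin\vartheta\,\alpha'+
c\cos\vartheta\,\alpha'')+\cos\vartheta\,\rmd\alpha'+
c\sin\vartheta\,\rmd\alpha'',\]
and $X$ lies in the kernel of each of the three summands. For dimensional
reasons, the only contribution to $(\rmd\alpha)^{k+3}$ comes from taking these
summands once, twice and $k$ times, respectively.
\end{proof}

\begin{prop}
\label{prop:higher}
There are blocks of every value in every dimension $2n+1\geq 5$.
\end{prop}

\begin{proof}
Let $k=n-3\geq 0$. Take a block $(X_i',\alpha_i')$ of value $v'$ from the proof
of Proposition~\ref{prop:block}, with conjugacy~$h'$, and extend it to
$M'=S^1\times S^4$. Let $\alpha''$ be the standard contact form on
$M''=S^{2k+1}$, and $X''$ its Reeb vector field. For $i=0,1$ we apply
Lemma~\ref{lem:join} on four consecutive subintervals of $I=[0,4]$, with the
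following data:
\[ \begin{array}{c|cccc}
             & [0,1] & [1,2] & [2,3] & [3,4]\\ \hline
\vartheta    & 0\rightarrow\pi/2 & \pi/2\rightarrow 0
             & 0\rightarrow\pi/2 & \pi/2\rightarrow 0\\
c            & 1 & 1 & 2 & 2\\
(X',\alpha') & (\partial_t,\rmd t) & (X_i',\alpha_i')
             & (X_i',\alpha_i')    & (\partial_t,\rmd t)
\end{array}\]
Here $\vartheta$ is monotone on each subinterval and constant near the integers.
Where $\vartheta=\pi/2$, the pair $(X,\alpha)$ does not depend on
$(X',\alpha')$; where $\vartheta=0$, it does not depend on~$c$. So the pieces fit
together to a smooth geodesible pair $(X_i,\alpha_i)$, equal to
$(\partial_t,\rmd t)$ near the boundary. Embed $S^4\times S^{2k+1}\times I$ in
$\R^{2n}$ as a collar of the boundary of a tubular neighbourhood of the
standard~$S^4$, and extend by $(\partial_t,\rmd t)$ to $S^1\times\R^{2n}$.

By the lemma, $\int\alpha_0\wedge(\rmd\alpha_0)^n=0$, and
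$\int\alpha_1\wedge(\rmd\alpha_1)^n$ is a fixed nonzero multiple of
\[ v'\,(2^{k+1}-1)\int_0^{\pi/2}\cos^2\vartheta\,\sin^k\vartheta\,
\rmd\vartheta.\]
This takes every real value as $v'$ varies, which gives~(B1).

The $I$-coordinate $r$ is a first integral. Let $h'_{\sigma}$ be an isotopy from
$h'_0=\id$ to $h'_1=h'$. Choose a continuous function
$\sigma\co I\rightarrow[0,1]$ that equals $1$ on $[1,3]$ and vanishes at all other
points where $\vartheta\neq\pi/2$. Then
\[ h(p',p'',r)=\bigl(h'_{\sigma(r)}(p'),p'',r\bigr)\]
is a conjugacy, because on the levels with $\vartheta=\pi/2$ the flows do not
move~$p'$. Scaling $\sigma$ down to zero proves~(B2).

The points with $r\in[1,3]$, $\vartheta(r)<\pi/2$ and $p'\in\Int(E)$ form an open
set of wandering points for both flows. Outside this set,
$X_1-X_0$ vanishes to infinite order: over $[1,3]$ it equals
$\cos\vartheta\,(X_1'-X_0')$, and the zero set of $\cos\vartheta$ consists of
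nondegenerate intervals. The only other points moved by $h$ lie in the levels
with $\vartheta=\pi/2$. These levels are preserved by~$h$ and consist of periodic
orbits. This proves~(B3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Quinn~\cite{quin79}, $M$ has an open book decomposition. Hajduk and Walczak
\cite[Theorem~3.1 and the proof of Lemma~3.2]{hawa11} construct from it a
geodesible pair $(X,\alpha)$ on~$M$. Outside a neighbourhood of the binding,
$\alpha$ is the pull-back of $\rmd t$ under the fibration over~$S^1$, and $X$ is
any lift of $\partial_t$ that is standard near the boundary. Since the monodromy
can be taken to fix a disc pointwise, we may assume that $M$ contains an open
set $S^1\times\R^{2n}$ on which $(X,\alpha)=(\partial_t,\rmd t)$.

Choose $N$ disjoint balls in $\R^{2n}$. Over the $j$th ball place a block of
value $v_j-\vol_X$, which exists by Proposition~\ref{prop:higher}. Define $X_i$
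by inserting the second vector field of the block over the $i$th ball, and the
first vector field of the respective block over each of the other balls. By (B1)
we have $\vol_{X_i}=\vol_X+(v_i-\vol_X)=v_i$. The regions occupied by the blocks
are invariant under all these flows, so (ii) and (iii) follow from (B2)
and~(B3).
\end{proof}

\begin{rem}
The blocks can be inserted into any geodesible vector field that equals
$\partial_t$ on some open set $S^1\times\R^{2n}$. Indeed, $\alpha-\rmd t$ is then
the pull-back of a form on $\R^{2n}$, which can be cut off to zero over a ball.
For instance, on a sphere the vector fields in Theorem~\ref{thm:main} can be
chosen to agree with the Hopf vector field outside an arbitrarily small
neighbourhood of one fibre.
\end{rem}

\end{document}
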